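\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\CFK}{\mathcal{CFK}}
\newcommand{\HFK}{\mathcal{HFK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Vl}{\underline{V}_0}
\newcommand{\Vu}{\overline{V}_0}
\newcommand{\eg}{\widetilde{g}_4}
\newcommand{\ieg}{\widetilde{ig}_4}
\newcommand{\sw}{\mathit{sw}}

\title{A short proof of the knot Floer bound on the equivariant slice genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

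\begin{document}

\begin{abstract}
Dai, Mallick and Stoffregen used knot Floer homology to bound the isotopy-equivariant slice genus of a strongly invertible knot, and deduced that this genus is unbounded on slice knots. We give a short proof of both results. The bound comes from a one-dimensional quotient of the knot Floer homology of the Borromean knot. The examples are handled by two blow-ups and a parity argument in the tensor square of a monomial ideal. We also remove a parity restriction on the examples and confirm the conjectured value of their invariant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

The concordance theory of strongly invertible knots goes back to Sakuma \cite{Sakuma}. Boyle and Issa \cite{BI} asked whether the equivariant slice genus $\eg(K)$ of such a knot can exceed its slice genus by an arbitrary amount, and Dai, Mallick and Stoffregen \cite{DMS} showed that it can. Their proof rests on four correction terms, built from the actions of the strong inversion $\tau$ and of the Hendricks--Manolescu conjugation $\iota$ on the knot Floer complex.

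This note gives a short route from the definition of those correction terms to the answer. Theorems~\ref{thm:inv}--\ref{thm:main} below are the first four theorems of \cite{DMS}, the last two in a stronger form. We use the definitions of that paper and none of its results.

\begin{theorem}\label{thm:inv}
For $\circ\in\{\tau,\iota\tau\}$, a strongly invertible knot $(K,\tau)$ determines integers $\Vu^\circ(K)\le\Vl^\circ(K)$. They are invariant under isotopy-equivariant homology concordance.
\end{theorem}

\subsection{Equivariant slice genus bounds}
Let $W$ be a smooth integer homology ball bounded by $S^3$, and let $f$ be a diffeomorphism of $W$ extending $\tau$, not necessarily of finite order. A connected oriented surface $\Sigma\subset W$ bounded by $K$ is \emph{isotopy-equivariant} if $f(\Sigma)$ is isotopic to $\Sigma$ rel $K$. Write $\ieg(K)$ for the least genus of such a surface, over all $W$ and $f$. Thus $\ieg(K)\le\eg(K)$.

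\begin{theorem}\label{thm:genus}
For every strongly invertible knot $(K,\tau)$ and $\circ\in\{\tau,\iota\tau\}$,
\[
-\left\lceil\frac{1+\ieg(K)}{2}\right\rceil\le\Vu^\circ(K)\le\Vl^\circ(K)\le\left\lceil\frac{1+\ieg(K)}{2}\right\rceil .
\]
\end{theorem}

The difficulty is that the cobordism map of $\Sigma$ depends on a dividing set, which $f$ need not preserve. In \cite{DMS} this is overcome by stabilizing $\Sigma$ and invoking a theorem of Juh\'asz and Zemke that compares dividing sets \cite[Proposition 5.5]{JZ}. We instead cut the genus out of $W$. What remains is an annulus from the Borromean knot to $K$, and the image of its cobordism map involves no choices. In the relevant grading this image has exactly one nonzero element, which every symmetry must fix.

\subsection{Applications}
Fix $n\ge1$ and let $T=T_{2n,2n+1}$, with its strong inversion. Let $J$ be the equivariant connected sum $T\#T$. Let $J'$ be the same knot with the strong inversion that swaps the two summands. The equivariant connected sum
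\[
K_n=J\,\#-J'
\]
is a slice knot. Equivariant sums depend on some choices, and everything below holds for all of them.

\begin{theorem}\label{thm:comp}
For all $n\ge1$ we have $\Vl^\tau(K_n)=n$.
\end{theorem}

In \cite{DMS} the inequality $\Vl^\tau(K_n)\ge n$ is proved for odd $n$, and equality is conjectured. That inequality and Theorem~\ref{thm:genus} give the answer to Boyle and Issa's question.

\begin{theorem}\label{thm:main}
For all $n\ge 1$ we have $2n-2\le\ieg(K_n)\le\eg(K_n)$.
\end{theorem}

The computation in \cite{DMS} needs a formula for the swapping involution, derived from bypass relations, and a chain of explicit local maps between staircase and box complexes. We never compute the action on $J'$ or on $K_n$. A symmetric pair of full twists turns $K_n$ into $J$, and we prove
\[
n(n+1)\ \le\ \Vl^\tau(J)\ \le\ \Vl^\tau(K_n)+n^2 .
\]

\subsection{Relation to earlier work}
The argument for Theorem~\ref{thm:inv}, and the use of a symmetric pair of pants in Lemma~\ref{lem:J}, are essentially those of \cite{DMS}. Theorem~\ref{thm:genus} is modeled on the bound for the involutive invariants in \cite[Theorem 1.7]{JZ}. Removing a neighborhood of the surface and appealing to Ozsv\'ath and Szab\'o's computation for the Borromean knot is the idea behind Rasmussen's genus bound for $V_0$ \cite{Ras}. The point added here is that it produces a canonical class.

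Knots similar to $K_n$ were studied in \cite{HHSZ2}. Lemma~\ref{lem:J} is an equivariant counterpart of Borodzik and Hom's results on sums of two L-space knots \cite{BH}, and the view of staircases as free resolutions appears in \cite{BLZ2}. Symmetric pairs of blow-ups are used in \cite{DHM,DMS}, and the link between a blow-up and the knots $T_{m,m+1}$ appears in \cite{Zgr}.

Miller and Powell \cite{MP} gave a second answer to Boyle and Issa's question using Blanchfield forms; see also \cite{DP}. Their examples are different, and their method does not give Theorem~\ref{thm:main}, as noted in \cite{DMS}.

\subsection*{Organization}
Section~\ref{sec:2} contains the definitions and the general facts that we quote. Theorem~\ref{thm:inv} is proved in Section~\ref{sec:3}, Theorem~\ref{thm:genus} in Section~\ref{sec:4}, and Theorems~\ref{thm:comp} and~\ref{thm:main} in Section~\ref{sec:5}.

\section{Background and algebraic formalism}\label{sec:2}

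\subsection{Equivariant knots}
A \emph{strong inversion} of $K\subset S^3$ is an orientation-preserving involution $\tau$ of $S^3$ that preserves $K$ and reverses its orientation. An \emph{isotopy-equivariant homology concordance} from $(K_1,\tau_1)$ to $(K_2,\tau_2)$ is an annulus $\Sigma$ joining them in a homology cobordism $W$, with a diffeomorphism $f$ of $W$ extending $\tau_1\sqcup\tau_2$ such that $f(\Sigma)$ is isotopic to $\Sigma$ rel boundary. Here and for slice surfaces, isotopy extension lets us assume that $f(\Sigma)=\Sigma$. Then $f$ preserves the orientation of $W$ and reverses that of $\Sigma$.

Let $\F=\Z/2$, $\cR=\F[\cU,\cV]$ and $U=\cU\cV$. The knot Floer complex $\CFK(K)$ of an oriented knot with basepoints $w,z$ is a free bigraded complex over $\cR$, with $\cU$ and $\cV$ in bigradings $(-2,0)$ and $(0,-2)$. It is natural under diffeomorphisms \cite{JTZ,Zfun}. We write $\HFK(K)$ for its homology, and call a class \emph{torsion} if a power of $U$ kills it. For $K\subset S^3$ we have $U^{-1}\HFK(K)\cong U^{-1}\cR$ as bigraded modules.

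Two relabelings of a Heegaard diagram give isomorphisms
\[
\sw\colon\CFK(K,w,z)\to\CFK(K^r,z,w),\qquad \eta\colon\CFK(K,w,z)\to\CFK(K,z,w).
\]
The first exchanges the names of the basepoints, and $K^r$ denotes $K$ with the opposite orientation. The second also reverses the Heegaard surface and exchanges the two sets of curves. Both are \emph{skew}: they exchange the two gradings and the two variables. If $\tau$ exchanges $w$ and $z$, we obtain skew homotopy self-equivalences of $\CFK(K)$,
\[
\tau_K=\sw\circ\tau_*,\qquad \iota_K=\rho_*\circ\eta ,
\]
where $\rho$ slides the basepoints halfway around $K$ \cite{DMS,HM}. Sliding them all the way around gives the Sarkar map $\varsigma$.

Let $C_0=\CFK(K)_0$ be the part of $\CFK(K)$ on which the two gradings agree. It is a finitely generated free complex over $\F[U]$, preserved by $\tau_K$ and $\iota_K$.

\subsection{Link cobordism maps}
A \emph{decoration} $\cF$ of a link cobordism $(X,\Sigma)$ divides $\Sigma$ into a $w$-region and a $z$-region. For each $\mathrm{spin}^c$ structure $\s$ on $X$, Zemke \cite{Zfun} defines an $\cR$-linear chain map $F_{\cF,\s}$. Call a decoration of a connected knot cobordism \emph{simple} if it consists of two arcs, each running from one end to the other, and both regions are connected. We use the following facts.

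\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
\item The maps are natural under diffeomorphisms and obey the composition law \cite[Theorems A and B]{Zfun}. Let $\bar\cF$ be $\cF$ with the regions exchanged, and let $\cF^r$ be $\bar\cF$ with $\Sigma$ oppositely oriented. Then
\[
\sw\circ F_{\cF,\s}\simeq F_{\cF^r,\,\s-\PD[\Sigma]}\circ\sw,\qquad
\eta\circ F_{\cF,\s}\simeq F_{\bar\cF,\,\bar\s+\PD[\Sigma]}\circ\eta .
\]
The first relation holds because the two sides count the same curves with the labels $w,z$ exchanged. The second is \cite[Theorem 1.3]{Zsum}.

\item For a simply decorated annulus between null-homologous knots, with $\s$ torsion on the ends, $F_{\cF,\s}$ has bidegree $(\Delta(\s),\Delta(\s-\PD[\Sigma]))$, where $4\Delta(\s)=c_1(\s)^2-2\chi(X)-3\sigma(X)$ \cite[Theorem 1.4]{Zgr}.

\item If both ends are $S^3$, $b_1(X)=b_2^+(X)=0$ and $\cF$ is simple, then $F_{\cF,\s}$ is an isomorphism on $U^{-1}\HFK$ \cite[Theorem 1.7]{Zgr}.

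\item The first homology of each end acts on its complex, and $F_{\cF,\s}$ absorbs these actions into one of $H_1(X)/\mathrm{Tors}$ \cite[Section 12.2]{Zgr}. So if $H_1(X)=0$, composing $F_{\cF,\s}$ with the action of a class at either end gives a null-homotopic map.

\item A $1$-handle containing a band is a pair-of-pants cobordism from $K_1\sqcup K_2$ to $K_1\#K_2$. Decorated by three arcs, one joining each pair of boundary circles, it induces a graded homotopy equivalence $\CFK(K_1)\otimes_\cR\CFK(K_2)\to\CFK(K_1\#K_2)$ \cite[Proposition 5.1]{Zsum}. (All such decorations agree up to sliding along the boundary and renaming $K_1$ and $K_2$.)

\item On $C_0$, the map $\varsigma$ is $\F[U]$-linearly homotopic to the identity \cite[Lemma 3.16]{HHSZ}.
\end{enumerate}

\subsection{Numerical invariants}
Let $\phi=\tau_K$ if $\circ=\tau$, and $\phi=\iota_K\tau_K$ if $\circ=\iota\tau$. With $C_0^*=\Hom_{\F[U]}(C_0,\F[U])$, put
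\begin{align*}
\Vl^\circ(K)&=\phantom{-}\min\{k: H_{-2k}(C_0)\text{ contains a nontorsion class fixed by }\phi\},\\
\Vu^\circ(K)&=-\min\{k: H_{-2k}(C_0^*)\text{ contains a nontorsion class fixed by }\phi^*\}.
\end{align*}
These are integers, because $\phi$ acts trivially on $U^{-1}H_*(C_0)\cong\F[U,U^{-1}]$. Nontorsion classes of $C_0$ and $C_0^*$ in gradings $-2k$ and $-2l$ pair to $U^{k+l}\in\F[U]$. Hence $k+l\ge0$, and $\Vu^\circ\le\Vl^\circ$.

These are the invariants of \cite{DMS}. There, $-2\Vl^\circ$ and $-2\Vu^\circ-1$ are the top even and top odd gradings of nontorsion classes in the homology of $\mathrm{Cone}(1+\phi)$. The long exact sequence of the cone gives our first formula. The second follows because the dual of this cone is $\mathrm{Cone}(1+\phi^*)$ shifted up by one.

\begin{lemma}\label{lem:mono}
Let $F\colon\CFK(K_1)_0\to\CFK(K_2)_0$ be an $\F[U]$-linear chain map of degree $-2m$ that commutes with $\phi$ up to homotopy and is a quasi-isomorphism once $U$ is inverted. Then $\Vl^\circ(K_2)\le\Vl^\circ(K_1)+m$ and $\Vu^\circ(K_2)\le\Vu^\circ(K_1)+m$.
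\end{lemma}
\begin{proof}
Both $F$ and $F^*$ send fixed nontorsion classes to fixed nontorsion classes.
\end{proof}

\section{Equivariant concordance}\label{sec:3}

Let $(X,\Sigma)$ be a cobordism ending at $(K,\tau)$, and let $f$ be a diffeomorphism of $(X,\Sigma)$ extending $\tau$. Since $f$ reverses the orientation of $\Sigma$, (F1) gives
\begin{align}
\tau_K\circ F_{\cF,\s}&\simeq F_{(f\cF)^r,\,f_*\s+\PD[\Sigma]}\circ\sw\circ f_*,\label{eq:tau}\\
\iota_K\circ F_{\cF,\s}&\simeq F_{\rho\bar\cF,\,\bar\s+\PD[\Sigma]}\circ\eta,\label{eq:iota}
\end{align}
where $\rho\bar\cF$ is $\bar\cF$ with a half twist inserted near $K$.

Suppose that $\Sigma$ is an annulus. Two simple decorations $\cF,\cF'$ with the same basepoints on $K$ differ, up to isotopy, by sliding along the incoming knot. If $h$ denotes this slide, then
\begin{equation}\label{eq:slide}
F_{\cF',\s}\simeq F_{\cF,\s}\circ h_* .
\end{equation}

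\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Let $(W,\Sigma,f)$ be an isotopy-equivariant homology concordance from $K_1$ to $K_2$. Orient the knots compatibly with $\Sigma$, give them any symmetric basepoints, and choose a simple decoration. There is only one $\mathrm{spin}^c$ structure. By (F2) and (F3), the resulting map $F$ preserves gradings and is an isomorphism on $U^{-1}\HFK$. By \eqref{eq:tau}--\eqref{eq:slide}, there are integers $i,j$ with
\[
\tau_{K_2}F\simeq F\varsigma^i\tau_{K_1},\qquad \iota_{K_2}F\simeq F\varsigma^j\iota_{K_1}.
\]
By (F6), Lemma~\ref{lem:mono} applies with $m=0$. It also applies to the reversed concordance, so $K_1$ and $K_2$ have the same invariants.

The product concordance now shows that the invariants do not depend on the basepoints. They do not depend on the orientation either, since $\tau$ is an equivariant diffeomorphism from $K$ to $K^r$.
\end{proof}

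\section{Equivariant slice genus bounds}\label{sec:4}

\subsection{The Borromean knot}
Let $\Sigma_0$ be an oriented surface of genus $g$ with one boundary circle. The \emph{Borromean knot} is
\[
B_g=\partial\Sigma_0\times\{0\}\ \subset\ Y_g=\partial(\Sigma_0\times D^2)\cong\#^{2g}(S^1\times S^2).
\]
Its complex in the torsion $\mathrm{spin}^c$ structure was computed in \cite[Section 9]{OSknots}; see \cite{BLZ1} for the version over $\cR$. Let $P$ be the free $\cR$-module on $p,a,b,q$, in bigradings $(-1,1)$, $(0,0)$, $(0,0)$, $(1,-1)$. Then $\CFK(B_g)\simeq P^{\otimes g}$, with zero differential. The group $H_1(Y_g)$ has a basis $\alpha_i,\beta_i$, where $\alpha_i$ acts on the $i$th factor by
\begin{equation}\label{eq:action}
p\mapsto\cU b,\qquad q\mapsto\cV b,\qquad a\mapsto\cV p+\cU q,\qquad b\mapsto0,
\end{equation}
and $\beta_i$ acts in the same way with $a$ and $b$ exchanged.

Let $M$ be the quotient of $P^{\otimes g}$ by the images of all these operators, with its bigrading shifted by $(-g,-g)$. It is generated by the words of length $g$ in $p,a,b,q$, subject to two rules:
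\begin{enumerate}[label=(\roman*)]
\item a word containing $a$ or $b$ is killed by $\cU$ and by $\cV$;
\item $\cV\cdot(\cdots p\cdots)=\cU\cdot(\cdots q\cdots)$, the other letters being unchanged.
\end{enumerate}
The two gradings of any word add up to $-2g$. A word consisting of $i$ letters $p$ and $j$ letters $q$ has bigrading $(-2i,-2j)$.

\begin{lemma}\label{lem:line}
If $2k>g$, then in bigrading $(-2k,-2k)$ the module $M$ is spanned by a single class $\theta$, and $\theta$ generates $U^{-1}M$.
\end{lemma}
\begin{proof}
This bigrading is spanned by multiples of words by monomials of degree $2k-g>0$. By (i), only the elements $\cU^{k-i}\cV^{k-j}x$ survive, where $x$ consists of $i\le k$ letters $p$ and $j=g-i\le k$ letters $q$. The order of the letters is irrelevant, since by (ii)
\[
\cU\,pq=\cV\,pp=\cU\,qp,\qquad \cV\,pq=\cU\,qq=\cV\,qp
\]
in any two positions. The allowed values of $i$ form an interval containing $\lfloor g/2\rfloor$, and (ii) identifies the elements for consecutive values. So all these elements equal one class $\theta$. Once $U$ is inverted, (i) and (ii) show that any one word in $p$ and $q$ generates $M$.
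\end{proof}

\subsection{The genus bound}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Let $\Sigma\subset W$ be a slice surface of genus $g$ with $f(\Sigma)=\Sigma$, and put $k=\lceil(1+g)/2\rceil$, so that $2k>g$. Let $\Sigma_0\subset\Sigma$ be the complement of an open collar of $K$, and let $\nu\cong\Sigma_0\times D^2$ be the normal disk bundle over $\Sigma_0$. By the uniqueness of collars and tubular neighborhoods we may assume that $f(\nu)=\nu$. Removing the interior of $\nu$ leaves an $f$-invariant cobordism
\[
(Z,A)\colon(Y_g,B_g)\to(S^3,K)
\]
in which $A$ is an annulus. Since $\nu$ is a regular neighborhood of a wedge of $2g$ circles in a homology ball, we have $H_1(Z)=0$, $\chi(Z)=2g$ and $\sigma(Z)=0$. Let $\s$ be the restriction to $Z$ of the unique $\mathrm{spin}^c$ structure on $W$. As $H^2(W)=0$, we have $f_*\s=\bar\s=\s$, $c_1(\s)=0$ and $\PD[A]=0$.

Choose a simple decoration of $A$. Let $G\colon\HFK(B_g)\to\HFK(K)$ be the induced map, and let $L$ be its image. We make three observations.
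\begin{enumerate}
\item By (F2), $G$ has bidegree $(-g,-g)$. By (F4), it therefore descends to a grading-preserving surjection $M\to L$.
\item $L$ contains a nontorsion class. Indeed, puncture $W$ at an interior point of $\Sigma_0$ and extend the decoration of $A$ to a simple one. The resulting map from the unknot to $K$ factors through $G$, and it is an isomorphism on $U^{-1}\HFK$ by (F3).
\item By \eqref{eq:slide}, $L$ does not depend on the decoration or on the basepoints of $B_g$. So \eqref{eq:tau} and \eqref{eq:iota} give $\tau_K(L)=L=\iota_K(L)$.
\end{enumerate}
By (1), (2) and Lemma~\ref{lem:line}, the class $G(\theta)$ is nontorsion and is the only nonzero element of $L$ in bigrading $(-2k,-2k)$. By (3), it is fixed by $\tau_K$ and $\iota_K$. Hence $\Vl^\circ(K)\le k$.

For the other inequality, turn $Z$ around to get a chain map $\CFK(K)\to P^{\otimes g}$, and apply $\Hom_\cR(-,\cR)$. The transposes of the operators \eqref{eq:action} are given by the same formulas, with $q^*,b^*,a^*,p^*$ in place of $p,a,b,q$. So (1)--(3) hold, for the same reasons, for the transposed map
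\[
P^{\otimes g}\longrightarrow H_*\bigl(\Hom_\cR(\CFK(K),\cR)\bigr).
\]
We obtain a nontorsion class of bidegree $(-2k,-2k)$ that is fixed by the transposes of $\tau_K$ and $\iota_K$. A functional of this bidegree sends $C_0$ to $\F[U]$. Restricting it to $C_0$ gives a nontorsion class in $H_{-2k}(C_0^*)$ fixed by $\phi^*$. Hence $\Vu^\circ(K)\ge-k$.
\end{proof}

\section{Torus knots}\label{sec:5}

The knot $T=T_{2n,2n+1}$ is an L-space knot, so its complex is the staircase determined by its Alexander polynomial \cite{OSlens}. The steps have lengths $1,2n-1,2,2n-2,\dots,2n-1,1$. Equivalently, $\CFK(T)$ is homotopy equivalent to the minimal free resolution $E=(E_1\hookrightarrow E_0)$ of the bigraded ideal
\[
I=\bigl(\cU^{t_i}\cV^{t_{2n-1-i}}:0\le i\le 2n-1\bigr)\subset\cR,\qquad t_i=\tfrac12\,i(i+1).
\]
Note that $\cU^r\cV^r\in I$ only if $r\ge t_n$. The map $E_1\otimes I\to E_0\otimes I$ is a restriction of $E_1\to E_0$, so it is injective. Hence $E\otimes E$ is a free resolution of $N=I\otimes_\cR I$.

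\subsection{The connected sum involution}

\begin{lemma}\label{lem:J}
We have $\Vl^\tau(J)\ge n(n+1)$.
\end{lemma}
\begin{proof}
The ideal $I=\HFK(T)$ has dimension at most one in each bigrading, so the skew automorphism $\tau_T$ acts on it by exchanging $\cU$ and $\cV$.

Attach a $1$-handle and a band to $T\sqcup T$ equivariantly, at one fixed point of each copy, to form $J$. The fixed set of the involution on the resulting pair of pants consists of three arcs as in (F5), and the involution exchanges the two regions they cut out. This decoration satisfies $(f\cF)^r=\cF$. By (F5) and \eqref{eq:tau}, we may identify $\HFK(J)$ with $N$ and $\tau_J$ with $\tau_T\otimes\tau_T$.

Let $k<n(n+1)=2t_n$. In bigrading $(-2k,-2k)$, the module $N$ is spanned by the elements
\[
e_{r,s}=\cU^r\cV^s\otimes\cU^{k-r}\cV^{k-s}
\]
for which both monomials lie in $I$. By the definition of the tensor product, the only relations are $e_{r,s}=e_{r+1,s}$ and $e_{r,s}=e_{r,s+1}$, imposed whenever both sides are defined. No $e_{r,r}$ is defined, as that would require $r\ge t_n$ and $k-r\ge t_n$. So this part of $N$ is the direct sum of the span of the $e_{r,s}$ with $r>s$ and the span of those with $r<s$.

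Since $\tau_Je_{r,s}=e_{s,r}$, the two summands are exchanged, and every fixed class has the form $x+\tau_Jx$. Such a class is torsion, because $\tau_J$ acts trivially on $U^{-1}H_*(C_0)$.
\end{proof}

\subsection{The swapping involution}

\begin{lemma}\label{lem:twist}
We have $\Vl^\tau(J)\le\Vl^\tau(K_n)+n^2$.
\end{lemma}
\begin{proof}
The knot $-J'$ is a symmetric unknot with a copy of $-T$ tied in each of two disjoint balls $D$ and $\tau(D)$. Thus $K_n$ is $J$ with the same two local knots tied in it.

Present $-T$ as the closure of the $2n$-strand braid $(s_1\cdots s_{2n-1})^{-2n-1}$, and let $c\subset D$ be the braid axis. Surgery on $c$ with framing $-1$ adds a positive full twist. This changes the braid to $(s_1\cdots s_{2n-1})^{-1}$, whose closure is the unknot. So attaching $(-1)$-framed $2$-handles to $S^3\times[0,1]$ along $c$ and $\tau(c)$ gives a cobordism $X$ in which $\Sigma=K_n\times[0,1]$ runs from $K_n$ to $J$.

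The involution $\tau\times\mathrm{id}$ extends to an involution $f$ of $X$ that swaps the handles. Blowing down symmetrically in $D$ and $\tau(D)$ identifies $f$ on the outgoing end with the strong inversion of $J$. Decorate $\Sigma$ by its two arcs of fixed points, so that $(f\cF)^r=\cF$.

The handles give a basis $h_1,h_2$ of $H_2(X)$ with intersection form $-\mathrm{Id}$. We write cohomology classes by their values on this basis, and choose signs so that $\PD[\Sigma]=(2n,2n)$. Since $f$ swaps the handles and reverses $\Sigma$, we have $f_*h_1=-h_2$ and $f_*h_2=-h_1$. Choose $\s$ with $c_1(\s)=(2n-1,2n+1)$. Then
\[
c_1(f_*\s)=(-2n-1,-2n+1)=c_1(\s-\PD[\Sigma]).
\]
Thus $f_*\s+\PD[\Sigma]=\s$, and \eqref{eq:tau} shows that $F_{\cF,\s}$ intertwines $\tau_{K_n}$ and $\tau_J$. We have $\chi(X)=2$ and $\sigma(X)=-2$, so by (F2) this map shifts both gradings by
\[
\tfrac14\bigl(-(2n-1)^2-(2n+1)^2+2\bigr)=-2n^2 .
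\]
Now apply (F3) and Lemma~\ref{lem:mono}.
\end{proof}

\subsection{The involution on $K_n$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:J} and~\ref{lem:twist} give $\Vl^\tau(K_n)\ge n$. By Theorem~\ref{thm:genus},
\[
n\le\left\lceil\frac{1+\ieg(K_n)}{2}\right\rceil\le\frac{\ieg(K_n)}{2}+1 .\qedhere
\]
\end{proof}

This completes the proofs of the four theorems as they are stated in \cite{DMS}. What remains is the conjectured upper bound on $\Vl^\tau(K_n)$, which is not needed above.

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
We must show that $\Vl^\tau(K_n)\le n$. Let $N'$ be the kernel of the multiplication map $N\to I^2$. We first claim that $U^nN'=0$.

Let $\Gamma\subset\mathbb{R}^2$ be the union of the positive quadrants with corners $(t_i,t_{2n-1-i})$. For $v\in\Z^2$, the tensors of two monomials of $I$ whose product has exponent $v$ correspond to the lattice points of $S_v=\Gamma\cap(v-\Gamma)$. This set is a finite union of lattice rectangles, so points in the same component give the same element of $N$.

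Consecutive corners of $\Gamma$ differ by $(i,i-2n)$, so they are the vertices of its convex hull. A point on the edge between them enters $\Gamma$ after moving by at most $i(2n-i)/2n\le n/2$ in each coordinate. So the vector $u=(n/2,n/2)$ translates the convex hull of $\Gamma$ into $\Gamma$. Any $x,y\in S_v$ are therefore joined within $S_{v+2u}$ by the broken line through $x$, $x+u$, $y+u$, $y$. Hence two monomial tensors of the same bigrading agree after multiplication by $U^n$. Their differences span $N'$, which proves the claim.

The complex of a mirror is the dual complex \cite{OSknots}. With (F5), this gives
\[
\HFK(K_n)\cong H_*\bigl(\Hom_\cR(E\otimes E,E\otimes E)\bigr)=\Ext^*_\cR(N,N).
\]
The part in even gradings is $\Hom_\cR(N,N)\oplus\Ext^2_\cR(N,N)$. A torsion homomorphism takes values in $N'$. The module $\Ext^2_\cR(N,N)$ embeds in $\Ext^2_\cR(N',N)$, since the ideal $I^2$ has projective dimension at most one. So $U^n$ kills every torsion class in even gradings.

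Let $x$ be the identity of $N$, a nontorsion class in bigrading $(0,0)$. Then $x+\tau_{K_n}x$ is torsion, so $U^nx$ is fixed by $\tau_{K_n}$. It lies in grading $-2n$, as required.
\end{proof}

\end{document}
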